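\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{{\rm Im}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\tX}{\widetilde X}
\newcommand{\eca}{{\rm ECa}}
\newcommand{\pic}{{\rm Pic}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bt}{{\bf t}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\title[The image of the Abel map]{A short proof of the dimension formula for the image of the Abel map of a normal surface singularity}
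\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{normal surface singularities, Abel map, effective Cartier divisors, Picard group, cohomology of line bundles}
\subjclass[2020]{Primary 32S05, 32S25. Secondary 14C20, 14J17}

\begin{abstract}
Let $Z$ be an effective exceptional cycle on a good resolution of a normal surface singularity whose link is a rational homology sphere. Nagy and N\'emethi computed the dimension of the image of the Abel map of $Z$ by two algorithms running on towers of blow ups, and deduced a closed formula, a minimum over the subcycles of $Z$.

We prove the formula directly. The space of divisors is locally an open subset of an Artinian ring, and the second derivative of the Abel map factors through the multiplication of this ring. One differentiation then produces the optimal subcycle. The same computation gives both algorithms, and their versions twisted by a line bundle.
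\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\tX$ be a good resolution, with exceptional curve $E$, of a complex normal surface singularity $(X,o)$ whose link is a rational homology sphere. To a cycle $Z\geq E$ and a Chern class $l'\in-\cS'$, where $\cS'$ is the Lipman cone, Nagy and N\'emethi \cite{NNI} attached the Abel map
$c^{l'}(Z):\eca^{l'}(Z)\to\pic^{l'}(Z)$, which sends an effective Cartier divisor of $Z$ to its line bundle. (The notation is collected in section \ref{s:prel}.) In \cite{NND} they proved that
\begin{equation}\label{eq:main}
\dim\im(c^{l'}(Z))=\min_{0\leq Z_1\leq Z}\{\,(l',Z_1)+h^1(\cO_Z)-h^1(\cO_{Z_1})\,\}.
\end{equation}
The inequality $\leq$ is seen by restricting to $Z_1$. The difficulty is to find a cycle giving equality. The aim of this note is a short proof of (\ref{eq:main}), and of the finer theorems from which it was derived.

\subsection{The algorithms}
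In \cite{NND} one blows up chains of generic infinitely near points. The lengths of the chains form a tuple $\bs$, and each level $\bs$ carries an Abel map, whose image has dimension $d_\bs$. Two algorithms determine $d_\bs$ by descending induction, by comparing it with a `test function'. The first uses the dimension $e_\bs$ of the affine hull of the image. The second uses $\tau_\bs=h^1(\cO_Z)-h^1(\cO_{l_\bs})$, for an explicit cycle $l_\bs\leq Z$.

The proof of the first algorithm in \cite{NND} rests on Laufer duality, a residue computation and an analysis of base points. The second is deduced from the first by following pole orders of $2$--forms along the chains, with the help of a determinantal lemma on multiplicities of moving sections \cite[\S\S 8--9]{NND}. Formula (\ref{eq:main}) comes last. We know of no other proof; the later articles \cite{NaR,NaC} take these results from \cite{NND}.

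\subsection{The method}
We reverse this order. Near a general divisor, $\eca^{l'}(Z)$ is an open subset of a ring $R=\prod_i\C[x]/(x^{r_i})$, and the Abel map sends $\gamma\in R$ to the class of the cocycle $\log(1-\gamma/y)$. Hence its second derivative in the directions $\xi,\eta$ depends only on the product $\xi\eta$. It follows that {\it the tangent map sends the ideal generated by its own kernel onto a subspace which does not move with the generic point $\gamma$} (Lemma \ref{lem:rank}). This ideal provides the cycle $Z_1$.

Thus (\ref{eq:main}) needs no blow up, no differential form and no induction. The Abel map at level $\bs$ turns out to be the original one restricted to a coset of an ideal of $R$, so the same lemma gives both algorithms at once (Theorem \ref{th:alg}).

The local charts, and the logarithmic expression of the Abel map in a dual form, go back to \cite[\S 3, \S 7]{NNI}. Differentiating a moving kernel is a classical device of projective differential geometry, cf. \cite{GH}. When all $r_i=1$, Lemma \ref{lem:rank} reduces to a case of Rado's theorem on independent transversals \cite{Rado}. What we add is the use of the ring structure of $R$.

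\subsection{Generalization and consequences}
In \cite[\S\S 7--8]{NND} the results are extended to the family $\{\cL_0\otimes\cL\}_{\cL\in\im(c^{l'}(Z))}$, where $\cL_0$ is a line bundle without fixed components. We work in this generality throughout, and the resulting formula for $h^1$ even holds for an arbitrary $\cL_0$ (Theorem \ref{th:formula}). In section \ref{s:cons} we recover the structure theorem and the topological lower bound of \cite{NND}. None of our proofs relies on a result of \cite{NND}.

\section{Preliminaries}\label{s:prel}

\subsection{Notations}\label{ss:not}
Let $\{E_v\}_{v\in\cV}$ be the components of $E$; they form a tree of rational curves. The classes $E_v^*\in H^2(\tX,\Z)$ are defined by $(E_v^*,E_w)=-\delta_{vw}$, and $\cS'$ is the monoid they generate. We write
$$Z=\sum_vr_vE_v,\qquad -l'=\sum_va_vE_v^*,\qquad \cI=\{(v,k):v\in\cV,\ 1\leq k\leq a_v\},$$
and $r_i:=r_v$ for $i=(v,k)\in\cI$. Thus $\sum_ir_i=(l',Z)$.

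Fix a line bundle $\cL_0$ on $Z$. As $\dim Z=1$, the restriction $H^1(Z,\cL_0)\to H^1(Z_1,\cL_0)$ is onto for $0\leq Z_1\leq Z$ (the target is zero for $Z_1=0$). For $\bs=(s_i)_i\in\Z_{\geq0}^{\cI}$ put $|\bs|=\sum_is_i$, and let $\bs^i$ be $\bs$ with $s_i$ raised by one. Set
\begin{equation}\label{eq:tau}
l_\bs:=\sum_v\min\{r_v,s_{v,1},\ldots,s_{v,a_v}\}\,E_v,\qquad
\tau_\bs:=h^1(Z,\cL_0)-h^1(l_\bs,\cL_0).
\end{equation}
If $a_v=0$ then the $E_v$--coefficient of $l_\bs$ is $r_v$. In \cite{NND} the number $h^1(l_\bs,\cL_0)$ is called $g_{\cL_0,\bs}$.

\subsection{The Abel map}\label{ss:abel}
We use the following foundational facts \cite[\S 2.3, \S 3.1]{NNI}, valid for any effective cycle $Z$ (with $l'$ restricted to its support). By the exponential sequence, $\pic^{l'}(Z)$ is an affine space over $H^1(\cO_Z)$. The effective Cartier divisors of $Z$ with Chern class $l'$ form a smooth irreducible variety $\eca^{l'}(Z)$ of dimension $(l',Z)$. The map $c^{l'}(Z):D\mapsto\cO_Z(D)$ is algebraic, and its nonempty fibres are irreducible.

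\subsection{The projected Abel map}\label{ss:proj}
Suppose that $\cL_0$ has no fixed components, that is, it has a section $\sigma$ which vanishes identically on no $E_v$. The cokernel of $\sigma:\cO_Z\to\cL_0$ has finite support, so $\sigma_*:H^1(\cO_Z)\to H^1(Z,\cL_0)$ is onto. Following \cite[\S 7]{NND}, the {\it $\cL_0$--projected Abel map} is the composition
$$c^{l'}_{\cL_0}(Z):\eca^{l'}(Z)\longrightarrow\pic^{l'}(Z)\longrightarrow\pic^{l'}(Z)/\ker\sigma_*.$$
Its target is an affine space over $H^1(Z,\cL_0)$. For $\cL_0=\cO_Z$ it is $c^{l'}(Z)$.

Since the source is smooth and irreducible, we may compute on any nonempty subset which is open in the classical topology. The dimension of the image is the maximal rank of the tangent map on this subset, and the image of this subset has the same affine hull as the whole image.

\section{The Abel map in a chart}\label{s:chart}

\subsection{The chart}\label{ss:chart}
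For each $i=(v,k)\in\cI$ choose a coordinate neighbourhood in $\tX$ of a point of $E_v$ which is smooth on $E$. We take these neighbourhoods pairwise disjoint, with coordinates $(x,y)$ in which $E$ is the disc $U_i=\{x=0,\ |y|<2\}$. Trivialize $\cL_0$ over $U:=\bigcup_iU_i$. In the situation of \ref{ss:proj} we choose $U$ away from the zeros of $\sigma$, and trivialize by $\sigma$. Let $U'$ be the complement in $E$ of the closed discs $\{|y|\leq1\}\subset U_i$, and set
$$R:=\prod_{i\in\cI}\C[x]/(x^{r_i}),\qquad B:=\{\gamma\in R:|\gamma_i(0)|<1\ \mbox{for all}\ i\},\qquad H:=H^1(Z,\cL_0).$$
A section of $\cL_0$ over $U\cap U'$ is the same as an $R$--valued holomorphic function $f(y)$ on the annulus $1<|y|<2$. It is a \v{C}ech cocycle for the cover $\{U,U'\}$, and we denote its class by $[f]\in H$. The linear map $f\mapsto[f]$ is continuous. (Its kernel is the image of a continuous linear map of Fr\'echet spaces and has finite codimension, hence it is closed.)

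For $\gamma\in B$ let $D(\gamma)$ be the divisor of $Z$ given by $y=\gamma_i(x)$ over each $U_i$. The map $B\to\eca^{l'}(Z)$, $\gamma\mapsto D(\gamma)$, is an injective holomorphic map between manifolds of the same dimension, hence an open embedding. Define
$$\phi:B\to H,\qquad \phi(\gamma):=-[\log(1-\gamma/y)]=\sum_{m\geq1}\tfrac1m\,[\gamma^my^{-m}].$$
Let $T_\gamma:R\to H$ be its differential at $\gamma$, and let $\partial_\eta$ denote the derivative with respect to $\gamma$ in the direction $\eta\in R$. Then, for fixed $\xi,\eta\in R$,
\begin{equation}\label{eq:der}
T_\gamma(\xi)=\Big[\frac{\xi}{y-\gamma}\Big],\qquad
\partial_\eta\big(T_\gamma(\xi)\big)=\Big[\frac{\xi\eta}{(y-\gamma)^2}\Big].
\end{equation}

\begin{lemma}\label{lem:chart}
(a) In the situation of \ref{ss:proj}, the map $\gamma\mapsto c^{l'}_{\cL_0}(Z)(D(\gamma))$ equals $\phi$ up to sign and translation.

(b) For arbitrary $\cL_0$ one has $h^1(Z,\cL_0(D(\gamma)))=\dim H-\dim T_\gamma(R)$.
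\end{lemma}
\begin{proof}
{\it (a)} The divisor $D(\gamma)-D(0)$ has equations $1-\gamma/y$ over $U$ and $1$ over $U'$. So its class in $H^1(\cO_Z)$ is represented, up to sign, by $\log(1-\gamma/y)$. Multiply this cocycle by $\sigma$.

{\it (b)} The sheaf $\cL_0(D(\gamma))/\cL_0$ has finite support, and its sections are the principal parts $\xi/(y-\gamma)$, $\xi\in R$. Hence the cohomology sequence ends with
$R\xrightarrow{\pm T_\gamma}H\to H^1(Z,\cL_0(D(\gamma)))\to0$.
\end{proof}

\subsection{Ideals and cycles}
The ring $R$ has finitely many ideals, namely the ideals $\fa_\bs:=x^\bs R$, where $x^\bs:=(x^{s_i})_i$. For an ideal $\fa$ put
\begin{equation}\label{eq:rhoV}
\rho(\fa):=\max_{\gamma\in B}\,\dim T_\gamma(\fa),\qquad V(\fa):=\sum_{\gamma\in B}T_\gamma(\fa)\subset H.
\end{equation}

\begin{lemma}\label{lem:span}
$V(\fa_\bs)$ is the kernel of $H^1(Z,\cL_0)\to H^1(l_\bs,\cL_0)$. In particular, $\dim V(\fa_\bs)=\tau_\bs$.
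\end{lemma}
\begin{proof}
We have $T_\gamma(\xi)=\sum_{m\geq1}[\gamma^{m-1}\xi y^{-m}]$. Hence $V(\fa_\bs)$ lies in the span of the classes $[\xi y^{-m}]$ with $\xi\in\fa_\bs$ and $m\geq1$. It equals this span, as one sees by taking $\gamma=t\cdot1$ and expanding in $t\in\C$.

Write $l_\bs=\sum_vn_vE_v$, and let $\cK$ be the kernel of $\cL_0\to\cL_0|_{l_\bs}$. This is a line bundle on $Z-l_\bs$, equal to $x^{n_v}\cL_0$ over $U_{v,k}$. We must show that $V(\fa_\bs)$ is the image of $H^1(\cK)$ in $H$. Since $s_{v,k}\geq n_v$, the above cocycles $\xi y^{-m}$ are cocycles of $\cK$, which gives one inclusion.

For each $v$ with $n_v<r_v$ pick one index $i=(v,k)$ with $s_i=n_v$, and let $P$ be the divisor given by $y=0$ over the discs so picked. It has degree one on every component of the support of $Z-l_\bs$, so it is ample on $Z-l_\bs$, and $H^1(\cK(NP))=0$ for $N\gg0$. Therefore $H^0(\cK(NP)/\cK)\to H^1(\cK)$ is onto. Its source is spanned by principal parts $x^jy^{-m}$ on the picked discs, with $j\geq n_v=s_i$. This gives the other inclusion.
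\end{proof}

By (\ref{eq:der}) the second derivative of $\phi$ depends only on $\xi\eta$. For any such map, Lemma \ref{lem:rank} states that $\rho(\fa)$ is the minimum of $\dim(\fa/\fb)+\dim V(\fb)$ over the ideals $\fb\subset\fa$. The ideals contained in $\fa_\bs$ are the $\fa_\bt$ with $\bt\geq\bs$. Moreover $\dim(\fa_\bs/\fa_\bt)\leq|\bt-\bs|$, with equality for the least $\bt\geq\bs$ defining the given ideal. Together with Lemma \ref{lem:span} this yields
\begin{equation}\label{eq:key}
\rho(\fa_\bs)=\min_{\bt\geq\bs}\{\,|\bt-\bs|+\tau_\bt\,\}\qquad\mbox{for every }\bs.
\end{equation}

\section{The computation of the dimension of the image}\label{s:dim}

\subsection{The closed formula}
The next theorem contains \cite[Corollaries 4.1.5 and 8.2.4]{NND}. For $\cL_0=\cO_Z$ its first part is (\ref{eq:main}).

\begin{theorem}\label{th:formula}
(a) If $\cL_0$ has no fixed components, then
$$\dim\im(c^{l'}_{\cL_0}(Z))=\min_{0\leq Z_1\leq Z}\{\,(l',Z_1)+h^1(Z,\cL_0)-h^1(Z_1,\cL_0)\,\}.$$

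(b) For arbitrary $\cL_0\in\pic(Z)$ and every $\cL\in\im(c^{l'}(Z))$,
$$h^1(Z,\cL_0\otimes\cL)\geq\max_{0\leq Z_1\leq Z}\{\,h^1(Z_1,\cL_0)-(l',Z_1)\,\},$$
with equality if $\cL$ is generic in $\im(c^{l'}(Z))$.
\end{theorem}
\begin{proof}
By (\ref{eq:key}), $\rho(R)=\min_\bt\{|\bt|+\tau_\bt\}$. This equals the minimum in {\it (a)}. Indeed, $|\bt|\geq(l',l_\bt)$ for every $\bt$. Conversely, given $Z_1=\sum_vn_vE_v$, the tuple $t_{v,k}=n_v$ has $|\bt|=(l',Z_1)$ and $l_\bt\geq Z_1$. Now {\it (a)} follows from Lemma \ref{lem:chart}{\it (a)}.

By semicontinuity, the least value of $h^1(Z,\cL_0\otimes\cL)$ on $\im(c^{l'}(Z))$ is taken on a dense Zariski open subset. The preimage of this subset in $\eca^{l'}(Z)$ meets the chart $B$. So, by Lemma \ref{lem:chart}{\it (b)}, the least value is $\dim H-\rho(R)$. This is {\it (b)}.
\end{proof}

The assumption $Z\geq E$ has not been used: for any effective $Z$ one simply omits the indices $i$ with $r_i=0$.

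\subsection{The two algorithms}
Let $l'\neq0$, and let $\cL_0$ and $\sigma$ be as in \ref{ss:proj}. We recall the construction of \cite[\S 3.2, \S 8.1]{NND}. For $i=(v,k)$ put $F_{i,0}:=E_v$, and let $F_{i,j+1}$ be the curve created by blowing up a generic point of $F_{i,j}$. Performing the first $s_i$ steps of the $i$--th chain, for all $i$, gives $\pi_\bs:\tX_\bs\to\tX$. On $\tX_\bs$ consider
$$Z_\bs:=\pi_\bs^*Z,\qquad l'_\bs:=-\sum_iF^*_{i,s_i},\qquad c_\bs:=c^{l'_\bs}_{\pi_\bs^*\cL_0}(Z_\bs).$$
Let $d_\bs$ be the dimension of $\im(c_\bs)$, and $e_\bs$ the dimension of its affine hull.

In the next theorem the choice $\theta=e$ is the first algorithm \cite[Theorems 3.2.2 and 8.1.1]{NND}, and $\theta=\tau$ is the second \cite[Theorems 4.1.2 and 8.2.2]{NND}.

\begin{theorem}\label{th:alg}
One has $d_\bs\leq e_\bs\leq\tau_\bs$ for all $\bs$, and these numbers vanish if $s_i\geq r_i$ for all $i$. Let $\theta$ be any function with $d_\bs\leq\theta_\bs\leq\tau_\bs$ for all $\bs$. Then, for every $\bs$:

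(1) $d_\bs-d_{\bs^i}\in\{0,1\}$ for all $i\in\cI$.

(2) If the numbers $d_{\bs^i}$ $(i\in\cI)$ are not all equal, then $d_\bs$ is the largest of them. If they have a common value $d$, then $d_\bs=d$ when $d=\theta_\bs$, and $d_\bs=d+1$ when $d\neq\theta_\bs$.

(3) $d_\bs=\min_{\bt\geq\bs}\{\,|\bt-\bs|+\theta_\bt\,\}$.
\end{theorem}
\begin{proof}
We first express $c_\bs$ through $\phi$. A chain starting in the disc $\{|y|<1\}\subset U_i$ is described by numbers $b_{i,0},b_{i,1},\ldots$ as follows. Put $y_0=y$ and $y_j=b_{i,j}+xy_{j+1}$. In the chart $(x,y_j)$ the curve $F_{i,j}$ is $\{x=0\}$, the pullback of $Z$ is $\{x^{r_i}=0\}$, and the next centre is $(0,b_{i,j})$. Let $b:=(\sum_{j<r_i}b_{i,j}x^j)_i\in B$. All that we need from the genericity of the centres is that they avoid the zeros of $\sigma$ and that
\begin{equation}\label{eq:gen}
\dim T_b(\fa)=\rho(\fa)\quad\mbox{for each of the finitely many ideals }\fa\subset R.
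\end{equation}
Wherever the discs $U_i$ are placed, this excludes only a nowhere dense analytic subset of $B$.

Fix $\bs$ and put $\beta_i:=\sum_{j<s_i}b_{i,j}x^j$. Take $\eta\in R$ with $\gamma:=\beta+x^\bs\eta\in B$, and represent each $\eta_i$ by a polynomial. The arcs $y=\beta_i(x)+x^{s_i}\eta_i(x)$ form a curve $C$ near $E$, which cuts out $D(\gamma)$ on $Z$. Its strict transform $C'$ consists of the arcs $y_{s_i}=\eta_i(x)$. As in \ref{ss:chart}, $\eta\mapsto C'|_{Z_\bs}$ is a chart of $\eca^{l'_\bs}(Z_\bs)$. The difference
$$\pi_\bs^*C-C'=\sum_i\sum_{j=1}^{s_i}jF_{i,j}$$
does not depend on $\eta$. Also, $\pi_\bs^*:H\to H^1(Z_\bs,\pi_\bs^*\cL_0)$ is an isomorphism, by the projection formula and ${\bf R}\pi_{\bs*}\cO_{\tX_\bs}=\cO_{\tX}$. Hence, by Lemma \ref{lem:chart}{\it (a)}, up to an affine isomorphism of the target,
\begin{equation}\label{eq:cs}
c_\bs(\eta)=\phi(\beta+x^\bs\eta).
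\end{equation}
The image of the tangent map of (\ref{eq:cs}) at $\eta$ is $T_\gamma(\fa_\bs)$. As $b$ lies in the coset $\beta+\fa_\bs$, (\ref{eq:gen}) gives
$$d_\bs=\rho(\fa_\bs).$$
The map (\ref{eq:cs}) has connected domain and is constant modulo $V(\fa_\bs)$. So $d_\bs\leq e_\bs\leq\dim V(\fa_\bs)=\tau_\bs$, and all of these vanish if $\fa_\bs=0$.

Part {\it (1)} holds because $\fa_{\bs^i}$ has codimension at most one in $\fa_\bs$. It implies, for $\bt\geq\bs$,
$$d_\bs\leq|\bt-\bs|+d_\bt\leq|\bt-\bs|+\theta_\bt\leq|\bt-\bs|+\tau_\bt.$$
By (\ref{eq:key}) the two ends agree for some $\bt$, which proves {\it (3)}.

The first case of {\it (2)} follows from {\it (1)}. Suppose that $d_{\bs^i}=d$ for all $i$. By {\it (1)} it suffices to show that $d_\bs=d$ if and only if $d=\theta_\bs$. If $d=\theta_\bs$, use $d\leq d_\bs\leq\theta_\bs$. If $d_\bs=d$, let $\bt$ realize the minimum in {\it (3)}. Were $\bt\geq\bs^i$ for some $i$, then {\it (3)} for $\bs^i$ would give $d_{\bs^i}\leq d_\bs-1$. Hence $\bt=\bs$, and $d=\theta_\bs$.
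\end{proof}

\subsection{Base points}
In \cite[Theorem 8.1.1(1)]{NND} the jumps of $d_\bs$ are also described by base points. We did not need this description, but it can be read off from (\ref{eq:cs}).

\begin{corollary}\label{cor:base}
Let $D\in\eca^{l'_\bs}(Z_\bs)$ be generic, and let $\Phi$ be the irreducible component through $D$ of the fibre of $c_\bs$. Then $d_\bs=d_{\bs^i}$ if and only if the divisors in $\Phi$ have no common point on $F_{i,s_i}$.
\end{corollary}
\begin{proof}
The $i$--th point of the divisor with parameter $\eta$ has coordinate $q(\eta):=\eta_i(0)$ on $F_{i,s_i}$, and $x^\bs\ker q=\fa_{\bs^i}$. So, by (\ref{eq:gen}), near a generic $\eta$ the tangent map of (\ref{eq:cs}) has rank $d_\bs$, and its restriction to the hyperplane $\ker q$ has rank $d_{\bs^i}$. The two ranks agree exactly when the kernel of the tangent map is not contained in $\ker q$, that is, when the $i$--th point moves along $\Phi$.

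This is the only point of $D$ on $F_{i,s_i}$, unless $i=(v,k)$ and $s_i=0$. In that case $D$ has one point on $E_v$ for each $j=(v,k')$ with $s_j=0$. The corresponding numbers $d_{\bs^j}$ are equal by the symmetry of (\ref{eq:key}), so either all these points move or none does.
\end{proof}

\begin{remark}
In \cite{NND} the criterion is phrased for the whole fibre. For $\cL_0=\cO_Z$ this is the same statement, as the fibres are irreducible. In general one has to pass to a component. For example, let $(X,o)$ be superisolated of degree four, $Z$ the pullback of its rational cuspidal tangent quartic, and $E_0$ the strict transform of the quartic. Then $r_0=1$, $h^1(\cO_Z)=3$ and $h^1(\cO_{Z-E_0})=0$. Let $l'=-E_0^*$, and let $\sigma$ vanish at two generic points of $E_0$. By Theorem \ref{th:formula}, $h^1(Z,\cL_0)=1$ and $d_0=1$, while $d_1=0$. Thus $c_0$ is a nonconstant rational function on $E_0$. It is ramified at the zeros of $\sigma$, since there the cocycle $\sigma/(y-\gamma)$ extends over the disc. So its generic fibre consists of at least two distinct points and has no base point, although $d_0\neq d_1$.
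\end{remark}

\section{Consequences}\label{s:cons}

\subsection{The structure of the image}
From now on $\cL_0=\cO_Z$. Call $Z_1$ {\it optimal} if it realizes the minimum in (\ref{eq:main}). The following is \cite[Theorem 4.2.1]{NND}, and the deduction of part {\it (a)} is the one given there.

\begin{corollary}
(a) A cycle $0\leq Z_1\leq Z$ is optimal if and only if $c^{l'}(Z_1)$ is birational onto its image and the generic fibres of $\im(c^{l'}(Z))\to\im(c^{l'}(Z_1))$ have dimension $n:=h^1(\cO_Z)-h^1(\cO_{Z_1})$. In this case $\im(c^{l'}(Z))$ is birational to $\eca^{l'}(Z_1)\times\C^n$.

(b) There is a least and a greatest optimal cycle. For generic $\cL\in\im(c^{l'}(Z))$, the least one is also the least $Z'\leq Z$ with $h^1(Z',\cL)=h^1(Z,\cL)$.
\end{corollary}
\begin{proof}
{\it (a)} The restriction $\eca^{l'}(Z)\to\eca^{l'}(Z_1)$ is dominant, being a truncation in our charts. The restriction of line bundles is an affine projection with fibres $\C^n$. Hence
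$$\dim\im(c^{l'}(Z))\leq\dim\im(c^{l'}(Z_1))+n\leq(l',Z_1)+n,$$
and $Z_1$ is optimal exactly when both are equalities. The first equality is the condition on the fibres, and it makes $\im(c^{l'}(Z))$ dense in the preimage of $\im(c^{l'}(Z_1))$. The second says that $c^{l'}(Z_1)$ is generically finite. As its fibres are irreducible, this means that it is birational onto its image.

{\it (b)} Consider $0\to\cO_{\max\{Z_1,Z_2\}}\to\cO_{Z_1}\oplus\cO_{Z_2}\to\cO_{Z_1\cap Z_2}\to0$. The last sheaf maps onto $\cO_{\min\{Z_1,Z_2\}}$ with kernel of finite length. Therefore
$$h^1(\cO_{Z_1})+h^1(\cO_{Z_2})\leq h^1(\cO_{\max\{Z_1,Z_2\}})+h^1(\cO_{\min\{Z_1,Z_2\}}),$$
so the set of optimal cycles is closed under $\max$ and $\min$. By Theorem \ref{th:formula}{\it (b)} for $Z'$ and for $Z$, the equality $h^1(Z',\cL)=h^1(Z,\cL)$ holds exactly when some optimal cycle is $\leq Z'$.
\end{proof}

\subsection{The topological bound and generic analytic structures}
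For an effective cycle $l$ let $\chi(l)=\chi(\cO_l)$, and let $E_{|l|}$ be the reduced cycle with the same support. Thus $\chi(E_{|l|})$ is the number of connected components of this support. We recover \cite[Proposition 5.1.4 and Theorem 5.2.1]{NND}.

\begin{corollary}
For every analytic structure,
$${\rm codim}\,\im(c^{l'}(Z))\geq\max_{0\leq Z_1\leq Z}\{\,-(l',Z_1)-\chi(Z_1)+\chi(E_{|Z_1|})\,\}.$$
Equality holds if $\tX$ is generic in the sense of \cite{NNII}.
\end{corollary}
\begin{proof}
The inequality follows from (\ref{eq:main}) and $h^1(\cO_{Z_1})=h^0(\cO_{Z_1})-\chi(Z_1)\geq\chi(E_{|Z_1|})-\chi(Z_1)$.
If $\tX$ is generic and $Z'>0$ has connected support, then $h^1(\cO_{Z'})=1-\min\{\chi(l):E_{|Z'|}\leq l\leq Z'\}$ by \cite[Corollary 6.1.7]{NNII}. Apply this to the connected components of an optimal $Z_1$. We get $0\leq l\leq Z_1$ with $h^1(\cO_{Z_1})=\chi(E_{|l|})-\chi(l)$. Since $(l',l)\leq(l',Z_1)$, the opposite inequality follows.
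\end{proof}

\section{Appendix. The rank lemma}

\subsection{}
It remains to prove the statement behind (\ref{eq:key}). It is independent of the rest of the note.

\begin{lemma}\label{lem:rank}
Let $R$ be a finite dimensional commutative unital $\C$--algebra with finitely many ideals, $B\subset R$ a nonempty connected open set, and $\phi:B\to H$ a holomorphic map to a finite dimensional vector space, with differential $T_\gamma$ at $\gamma$. Assume that for each $\gamma\in B$ there is a linear map $Q_\gamma:R\to H$ with
$$\partial_\eta\partial_\xi\phi(\gamma)=Q_\gamma(\xi\eta)\qquad(\xi,\eta\in R).$$
Define $\rho$ and $V$ by (\ref{eq:rhoV}). Then for every ideal $\fa$
$$\rho(\fa)=\min\{\,\dim(\fa/\fb)+\dim V(\fb)\ :\ \fb\subset\fa\ \mbox{an ideal}\,\}.$$
\end{lemma}
\begin{proof}
The inequality $\leq$ is clear, since $T_\gamma(\fb)\subset V(\fb)$. We construct an ideal giving equality.

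Over the open set where $\dim T_\gamma(\fa)=\rho(\fa)$, the spaces $N_\gamma:=\fa\cap\ker T_\gamma$ form a holomorphic vector bundle. Choose $\gamma_0$ in this set so that the ideal $\fb\subset\fa$ generated by $N_{\gamma_0}$ has the largest possible dimension. An ideal which does not contain $N_{\gamma_0}$ does not contain $N_\gamma$ for $\gamma$ near $\gamma_0$. There are finitely many ideals, so for all $\gamma$ in a small ball around $\gamma_0$ the ideal generated by $N_\gamma$ contains $\fb$, and hence equals $\fb$. We work on this ball. There $T_\gamma(\fb)\simeq\fb/N_\gamma$ has constant dimension.

Let $\xi(\gamma)$ be a local holomorphic section of the bundle $\{N_\gamma\}_\gamma$. It takes values in the fixed vector space $\fb$, and so do its derivatives. Differentiating the identity $T_\gamma(\xi(\gamma))=0$ in a direction $\eta\in R$ gives
$$Q_\gamma(\eta\,\xi(\gamma))=-T_\gamma(\partial_\eta\xi(\gamma))\in T_\gamma(\fb).$$
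The products $\eta\xi$ with $\eta\in R$ and $\xi\in N_\gamma$ span $\fb$. Therefore $Q_\gamma(\fb)\subset T_\gamma(\fb)$. As $\fb$ is an ideal, it follows that
$$\partial_\eta\big(T_\gamma(\zeta)\big)=Q_\gamma(\eta\zeta)\in T_\gamma(\fb)\qquad\mbox{for all fixed }\zeta\in\fb,\ \eta\in R.$$
This forces $T_\gamma(\fb)$ to be constant near $\gamma_0$. Indeed, if $T_\gamma(\zeta_1),\ldots,T_\gamma(\zeta_n)$ is a basis of it, then every derivative of $w=T_\gamma(\zeta_1)\wedge\cdots\wedge T_\gamma(\zeta_n)$ is a multiple of $w$, so the line $\C w\subset\Lambda^nH$ does not move.

By the identity theorem $T_\gamma(\fb)\subset T_{\gamma_0}(\fb)$ for all $\gamma\in B$, that is, $V(\fb)=T_{\gamma_0}(\fb)$. Hence
\[
\rho(\fa)=\dim(\fa/N_{\gamma_0})=\dim(\fa/\fb)+\dim(\fb/N_{\gamma_0})=\dim(\fa/\fb)+\dim V(\fb).\qedhere
\]
\end{proof}

\end{document}
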